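\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\vec{k}}
\newcommand{\bq}{\vec{q}}
\newcommand{\bx}{\vec{x}}
\newcommand{\Dex}[1]{\Delta\vec{x}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ATW}{A_{\mathrm{TW}}}

\title{Exact conditions for stabilizing traveling waves of the complex Ginzburg--Landau equation by spatial and temporal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Postlethwaite and Silber showed by numerical examples that a time delay combined with one or two spatial shifts can stabilize some Benjamin--Feir unstable traveling waves of the two-dimensional complex Ginzburg--Landau equation (CGLE). We determine exactly which waves can be stabilized by noninvasive shifts and delays, in any dimension $d$. The answer depends only on finitely many explicit Floquet multipliers. With one delay and a real gain, they must satisfy a closed-form inequality. With finitely many delays they need only avoid the ray $[1,\infty)$ if the gains are real, or the point $1$ if the gains are complex. Consequently, for almost all coefficients in the Benjamin--Feir unstable regime, every traveling wave can be stabilized. In each case $d+1$ shifts suffice, and for real gains this number cannot in general be reduced. We also prove nonlinear stability of the controlled waves, and extend the real-gain criteria to wave trains of reaction--diffusion systems.
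\end{abstract}

\section{Introduction}

Extended oscillatory media support families of traveling waves, yet over wide parameter ranges none of them is observed, because each is unstable to long modulations. Noninvasive control seeks to recover a chosen wave by feeding back differences that vanish on it. The prototype is the scheme of Pyragas~\cite{Pyr92}, which compares the present state with the state one period earlier. Socolar, Sukow and Gauthier~\cite{SSG94} added delays at multiples of the period, and Bleich and Socolar~\cite{BS96} applied this extension to the one-dimensional complex Ginzburg--Landau equation (CGLE). Harrington and Socolar~\cite{HS01} then found that delays alone cannot remove the Benjamin--Feir instability in two dimensions.

Lu, Yu and Harrison~\cite{LYH96} proposed comparing the state with its spatial translates as well. For the one-dimensional CGLE with one shift of given strength, Montgomery and Silber~\cite{MS04} found the optimal delay gain and a criterion to be tested numerically over all perturbation wavenumbers. Postlethwaite and Silber~\cite{PS07} took the scheme to two dimensions. They identified shifts that must be avoided, and computed examples in which one or two shifts succeed. They left complex gains and other equations for future work. Later studies treat one-dimensional plane waves under delayed feedback~\cite{PYVG14}, and spiral waves on compact surfaces near the variational limit, using feedback that includes a phase rotation~\cite{SWD22}. To our knowledge, none of these works determines which plane waves can be stabilized when the shifts and gains are chosen freely.

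Our aim is to answer that question. A noninvasive shift cannot act on perturbations that have the spatial period of the wave. We show that these perturbations are the only obstruction, provided that one uses $d+1$ shifts whose sum is zero. This gives necessary and sufficient conditions for four classes of feedback (Theorem~\ref{thm:main}), each involving finitely many explicit numbers. The conditions show that the single real delay gain of~\cite{MS04,PS07} always fails on part of the band of Benjamin--Feir unstable waves. With several delays and complex gains, the whole band can be stabilized for almost all coefficients (Corollary~\ref{cor:BF}).

Section~\ref{sec:setup} formulates the problem, and Section~\ref{sec:prev} collects the known obstructions. Section~\ref{sec:spatial} states the main theorem and constructs the spatial feedback. Section~\ref{sec:anal} constructs the temporal feedback, and then treats the number of shifts, nonlinear stability and reaction--diffusion systems. Examples follow in Section~\ref{sec:ex} and a discussion in Section~\ref{sec:disc}.

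\section{Problem setup}
\label{sec:setup}

\subsection{The equation and the feedback}

We study
\begin{equation}\label{eq:CGLE}
\partial_tA=A+(1+ib_1)\nabla^2A-(b_3-i)|A|^2A+F,\qquad \bx\in\R^d,
\end{equation}
with $d\geq1$, $b_1\in\R$ and $b_3>0$. For $F=0$ and $0<k=|\bk|<1$ there is a traveling wave
\[
\ATW=Re^{i\bk\cdot\bx+i\omega t},\qquad R^2=\frac{1-k^2}{b_3},\qquad \omega=R^2-b_1k^2 .
\]
The feedback is
\begin{equation}\label{eq:F}
F=\sum_{l=1}^M\gamma_l[A(\bx,t)-A(\bx,t-lT)]+\sum_{j=1}^N\rho_j[A(\bx+\Dex{j},t)-A(\bx,t)],
\end{equation}
where the gains $\gamma_l,\rho_j$ are complex constants. It vanishes on $\ATW$ because we require
\[
T>0,\qquad \omega T\in2\pi\Z,\qquad \bk\cdot\Dex{j}\in2\pi\Z .
\]
The setting of~\cite{PS07} is $d=2$, $M=1$, $N\leq2$, $T=2\pi/|\omega|$, with real gains.

\subsection{Linear stability}

Put $A=\ATW(1+a_+e^{i\bq\cdot\bx}+a_-e^{-i\bq\cdot\bx})$ and abbreviate
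\[
q=|\bq|,\qquad r=1-k^2,\qquad s=\bk\cdot\bq,\qquad p=b_1q^2-R^2 .
\]
To linear order, $U=(a_+,a_-^*)^{\mathsf T}$ satisfies
\begin{equation}\label{eq:dde}
\dot U=(J-S_1I-iS_2\Sigma)U+\sum_{l=1}^M\Gamma_l[U(t)-U(t-lT)].
\end{equation}
Here $\Sigma=\mathrm{diag}(1,-1)$, $\Gamma_l=\mathrm{diag}(\gamma_l,\gamma_l^*)$ and
\[
J(\bq)=-(q^2+r+2ib_1s)I-\begin{pmatrix}2s+ip&r-iR^2\\ r+iR^2&-2s-ip\end{pmatrix}.
\]
The gains enter through
\[
S_1(\bq)=\sum_j(\Re\rho_j)(1-e^{i\bq\cdot\Dex{j}}),\qquad K_1(z)=\sum_l(\Re\gamma_l)(1-z^l),
\]
and through $S_2,K_2$, which are defined likewise with $\Im\rho_j$ and $\Im\gamma_l$. Throughout, $z=e^{-\lambda T}$. Define
\begin{equation}\label{eq:D}
\begin{split}
D(\mu,\kappa,\bq)&=\det(\mu I+i\kappa\Sigma-J)\\
&=(\mu+q^2+r+2ib_1s)^2-\bigl(2s+i(p+\kappa)\bigr)^2-r^2-R^4 .
\end{split}
\end{equation}
The characteristic function of~\eqref{eq:dde} is then
\[
\chi(\lambda,\bq)=D\bigl(\lambda-K_1(z)+S_1(\bq),\;S_2(\bq)-K_2(z),\;\bq\bigr).
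\]
For later use,
\begin{equation}\label{eq:D0}
D(\mu,\kappa,\vec0)=\mu^2+2r\mu+\kappa^2-2R^2\kappa,\qquad \nabla_{\bq}D(0,0,\vec0)=4i(b_1r+R^2)\bk .
\end{equation}

Phase invariance forces $\chi(0,\vec0)=0$. We call the wave \emph{stable} if it has the usual diffusive spectral stability:
\begin{itemize}
\item[(S1)] $\chi(\lambda,\bq)\neq0$ whenever $\Re\lambda\geq0$ and $(\lambda,\bq)\neq(0,\vec0)$;
\item[(S2)] the root $\lambda=0$ of $\chi(\cdot,\vec0)$ is simple, and its continuation $\lambda_0(\bq)$ satisfies $\Re\lambda_0\leq-\theta q^2$ for small $q$ and some $\theta>0$.
\end{itemize}
We show in Section~\ref{sec:nonlin} that this implies nonlinear stability.

\section{Previous results}
\label{sec:prev}

The facts in this section are known in substance. We derive them in the form needed later.

\subsection{The uncontrolled wave}

Write $X+iY=\sqrt{r^2+R^4+(2s+ip)^2}$ with $X\geq0$, so that $XY=2sp$. One eigenvalue of $J$ has real part at most $-r$. The other is
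\begin{equation}\label{eq:m}
m(\bq)=\alpha(\bq)+i\beta(\bq)=-(q^2+r+2ib_1s)+X+iY .
\end{equation}
If $s\neq0$, the radicand avoids $(-\infty,0]$. Then $X>0$, $m$ is analytic, and $m(-\bq)=m(\bq)^*$. The largest eigenvalue of the Hermitian part of $J$ gives, for every unit vector $v$,
\begin{equation}\label{eq:range}
\Re\langle Jv,v\rangle\leq-q^2-r+\sqrt{r^2+R^4+4s^2}\leq-q^2+2kq+R^2 .
\end{equation}
For $s=0$ we have $\det J=(1+b_1^2)q^4-2R^2(b_1-b_3)q^2$. Thus in the Benjamin--Feir unstable regime $b_1>b_3>0$, long transverse perturbations have a real positive eigenvalue.

\subsection{Resonant perturbations}

Every spatial term vanishes at the \emph{harmonics} $\bq=n\bk$, $n\in\Z$, as noted in~\cite{MS04}. We write
\[
m_n=\alpha_n+i\beta_n=m(n\bk).
\]
By the first inequality in~\eqref{eq:range}, $\alpha_n<0$ unless
\begin{equation}\label{eq:finite}
n^2(n^2-4)k^4+2n^2k^2r\leq R^4 .
\end{equation}
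Only finitely many $n\geq 1$ satisfy this, and none with $n\geq2$ does if $k^2>1/(1+8b_3^2)$.

The temporal terms fail on modes without torsion~\cite{Just97,HS01,MS04}.

\begin{lemma}\label{lem:res}
Let $\bq\neq\vec0$, $S_2(\bq)=0$ and $\hat m=m(\bq)-S_1(\bq)$. The wave is not stable if $e^{\hat mT}=1$, or if the $\gamma_l$ are real and $e^{\hat mT}\in[1,\infty)$.
\end{lemma}

\begin{proof}
In the first case $\lambda=\hat m$ is a root of $\chi$. In the second, $\lambda=x+i\Im\hat m$ is a root if $x-K_1(e^{-xT})=\Re\hat m$. The left side is real, vanishes at $x=0$ and tends to $+\infty$, so a solution $x\geq0$ exists.
\end{proof}

\subsection{The optimal gain of Montgomery and Silber}

Define the continuous, even, $2\pi$-periodic function $\Phi:\R\to[0,2]$, whose graph is a cycloid, by
\[
\Phi(\nu+\sin\nu)=1-\cos\nu .
\]
The next lemma is the single-mode form of the result of~\cite{MS04} that $\gamma_1=-1/T$ is optimal.

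\begin{lemma}\label{lem:cyc}
Consider $\zeta+c(1-e^{-\zeta})=a+ib$ with $a,b,c$ real. If $a<\Phi(b)$ and $c=1$, there is no root with $\Re\zeta\geq0$. If $a\geq\Phi(b)$, there is such a root for every $c$.
\end{lemma}

\begin{proof}
Call the left side $\varphi_c(\zeta)$. For $x\geq0$, the equation $\Im\varphi_1(x+iy)=y+e^{-x}\sin y=b$ has a unique solution $y(x)$, which is continuous in $x$. Along this curve $\Re\varphi_1$ starts at $\Phi(b)$, tends to infinity, and has derivative $|\varphi_1'|^2/\Re\varphi_1'>0$ for $x>0$. This settles $c=1$.

Now let $a>\Phi(b)$ and vary $c$. The roots with $\Re\zeta\geq0$ stay bounded for bounded $c$. A root $\zeta=iy$ satisfies $a=c(1-\cos y)$, so $c>0$ and $\cos y\neq1$, and $c\neq1$ by the first paragraph. Such a root is simple, and
\[
\Re\frac{d\zeta}{dc}=\frac{(c-1)(1-\cos y)}{|1+ce^{-iy}|^2}.
\]
As $c$ moves away from $1$, roots can therefore enter the open right half-plane but cannot leave it. There is one at $c=1$, hence at least one for every $c$. The case $a=\Phi(b)$ follows by taking a limit.
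\end{proof}

\section{Balanced spatial feedback}
\label{sec:spatial}

\subsection{The waves that can be stabilized}

\begin{theorem}\label{thm:main}
Fix $d$, $b_1$, $b_3$, $\bk$ and $T$ as in Section~\ref{sec:setup}, and allow any finite set of spatial terms in~\eqref{eq:F}. The wave can be stabilized
\begin{itemize}
\item[(a)] without delays if and only if $\alpha_n<0$ for all $n\geq1$;
\item[(b)] with $M=1$ and $\gamma_1$ real if and only if $\alpha_nT<\Phi(\beta_nT)$ for all $n\geq1$;
\item[(c)] with some $M$ and real $\gamma_l$ if and only if $e^{m_nT}\notin[1,\infty)$ for all $n\geq1$;
\item[(d)] with some $M$ and complex $\gamma_l$ if and only if $e^{m_nT}\neq1$ for all $n\geq1$.
\end{itemize}
When the condition holds, one can use $N=d+1$ shifts with a common gain $\rho(1+i\eps)$, for a suitable $\eps\geq0$ and every sufficiently large $\rho>0$. In (a)--(c) one can take $\eps=0$, and in (b) one can take $\gamma_1=-1/T$.
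\end{theorem}

Each condition holds automatically when $\alpha_n<0$, so only the $n$ in~\eqref{eq:finite} need to be tested. Necessity follows by setting $\bq=n\bk$, where $S_1=S_2=0$. It is immediate in (a), and is given by Lemma~\ref{lem:res} in (c) and (d). In (b) it is given by Lemma~\ref{lem:cyc} with $\zeta=\lambda T$ and $c=-\gamma_1T$. We prove sufficiency in the rest of this section and in Sections~\ref{sec:one} and~\ref{sec:many}.

\subsection{Choice of the shifts}

Large gains alone do not isolate the harmonics. For real gains and $\bq=n\bk+\vec w$,
\[
S_1=-i\,\vec w\cdot\sum_j\rho_j\Dex{j}+\frac12\sum_j\rho_j(\vec w\cdot\Dex{j})^2+\cdots .
\]
The first term changes the frequency. It can carry a mode near an unstable harmonic into the resonance of Lemma~\ref{lem:res} before the second term has damped it. We therefore make the first term vanish. Take coordinates with $\bk=k\vec e_1$, and for a length $L>0$ set
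\begin{equation}\label{eq:shifts}
\Dex{1}=\frac{2\pi}{k}\vec e_1,\qquad \Dex{j}=L\vec e_j\quad(2\leq j\leq d),\qquad \Dex{d+1}=-\sum_{j=1}^d\Dex{j}.
\end{equation}
With $\rho_j=\rho(1+i\eps)$ we get $S_1=\rho\psi$ and $S_2=\eps\rho\psi$, where
\[
\psi(\bq)=\sum_{j=1}^{d+1}(1-e^{i\bq\cdot\Dex{j}}).
\]

For $j\leq d$ let $\phi_j\in[-\pi,\pi]$ be congruent to $\bq\cdot\Dex{j}$ modulo $2\pi$, and put $\phi_{d+1}=-\sum_{j\leq d}\phi_j$. Then
\[
\Re\psi\geq\frac{2}{\pi^2}\sum_{j=1}^d\phi_j^2,\qquad
|\Im\psi|=\Bigl|\sum_{j=1}^{d+1}(\phi_j-\sin\phi_j)\Bigr|\leq\frac16\sum_{j=1}^{d+1}|\phi_j|^3 .
\]
Since $\Re\psi\leq2d+2$, there is a constant $C_d>0$, depending only on $d$, such that
\begin{equation}\label{eq:psi}
|\Im\psi|\leq C_d\min\{\Re\psi,\;(\Re\psi)^{3/2}\}.
\end{equation}
In particular $\rho\psi$ lies in the sector $\mathcal S=\{\sigma:|\Im\sigma|\leq C_d\Re\sigma\}$. We always take $0\leq\eps\leq1/(2C_d)$.

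\subsection{Reduction to the harmonics}

It is convenient to allow $K=(K_1,K_2)$ to be any pair of functions that are holomorphic in a disc of radius greater than $1$ about the origin, real on the real axis, and zero at $z=1$. The polynomial pairs are exactly those arising from~\eqref{eq:F}. Set
\[
P(\lambda,\sigma,\bq)=D\bigl(\lambda-K_1(z)+\sigma,\;\eps\sigma-K_2(z),\;\bq\bigr),
\]
so that $\chi(\lambda,\bq)=P(\lambda,\rho\psi(\bq),\bq)$. We call $(K,\eps)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $P(\lambda,\sigma,n\bk)\neq0$ for $\Re\lambda\geq0$, real $\sigma\geq0$ and $n\in\Z$, unless $\lambda=\sigma=n=0$;
\item[(A2)] the derivatives $P_\lambda$ and $P_\sigma$ at the origin are positive.
\end{itemize}

Two observations will be used repeatedly. First, suppose that $P=0$ with $\Re\lambda\geq0$ and $\sigma\in\mathcal S$. Then the matrix
\[
\lambda I+\sigma(I+i\eps\Sigma)-K_1I-iK_2\Sigma-J
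\]
has a unit null vector. Taking the real part of its quadratic form and using~\eqref{eq:range} gives
\begin{equation}\label{eq:apriori}
\Re\lambda+\tfrac12\Re\sigma+q^2-2kq\leq R^2+\max_{|z|\leq1}(|K_1|+|K_2|).
\end{equation}
This bounds $\sigma$ and $\bq$, and the matrix equation then bounds $\lambda$. So these zeros form a compact set.

Second, under (A2), for $\Re\lambda\geq0$ and $\sigma\geq0$,
\begin{equation}\label{eq:isolated}
|P(\lambda,\sigma,\vec0)|\geq\bigl(P_\lambda^2|\lambda|^2+P_\sigma^2\sigma^2\bigr)^{1/2}-C(|\lambda|^2+\sigma^2)
\end{equation}
near the origin. Hence the origin is an isolated zero in the region that appears in (A1).

\begin{proposition}\label{prop:red}
Let $(K,\eps)$ be admissible, with $K$ polynomial. For every sufficiently small $L$ there is a $\rho_*$ such that the shifts~\eqref{eq:shifts}, with gain $\rho(1+i\eps)$, make the wave stable for all $\rho\geq\rho_*$.
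\end{proposition}

\begin{proof}
Let $Q$ be the bound on $q$ from~\eqref{eq:apriori}, and fix $L<2\pi/Q$. The only zeros of $\psi$ with $q\leq Q$ are then harmonics.

By (A2), \eqref{eq:D0} and the implicit function theorem, the zeros of $P$ in an open neighborhood $\mathcal U$ of the origin lie on a graph
\[
\lambda=\Lambda(\sigma,\bq)=-b\sigma+i\,\vec v\cdot\bq+O(|\sigma|^2+q^2),\qquad b>0,\quad\vec v\in\R^d .
\]
Shrink $\mathcal U$ so that, within it, $\Re\Lambda\leq-\frac b2\Re\sigma+Cq^2$ for $\sigma\in\mathcal S$, and $\Re\psi\geq cq^2$ for some $c>0$. Neither $\mathcal U$ nor these constants depend on $\rho$. Every root of $\chi$ with $(\lambda,\rho\psi(\bq),\bq)\in\mathcal U$ then satisfies
\[
\Re\lambda\leq-(\tfrac12bc\rho-C)q^2,
\]
and it equals $0$ if $\bq=\vec0$. For large $\rho$ this proves (S2), and shows that no such root violates (S1).

Suppose that (S1) fails along a sequence $\rho\to\infty$. We obtain zeros $(\lambda,\sigma,\bq)\notin\mathcal U$ of $P$ with $\Re\lambda\geq0$ and $\sigma=\rho\psi(\bq)$. By compactness a subsequence converges. Since $\psi(\bq)=\sigma/\rho\to0$, the limit of $\bq$ is a harmonic. By~\eqref{eq:psi},
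\[
|\Im\sigma|\leq C_d\,\rho^{-1/2}(\Re\sigma)^{3/2}\to0,
\]
so the limit of $\sigma$ is real and nonnegative. The limit point is a zero of $P$ outside $\mathcal U$, which contradicts (A1).
\end{proof}

\section{Analysis}
\label{sec:anal}

To finish the proof of Theorem~\ref{thm:main}, we construct an admissible pair with polynomial $K$ in each of the four cases.

\subsection{At most one delay}
\label{sec:one}

Take $\eps=0$ and $K_2=0$. Then $P=0$ exactly when $\lambda-K_1(z)+\sigma$ is an eigenvalue of $J$.

In case (a), take $K_1=0$. Every eigenvalue of every $J(n\bk)$ has negative real part, apart from $m_0=0$. Thus (A1) holds, and $P_\lambda=P_\sigma=2r$.

In case (b), take $K_1=-(1-z)/T$. Every eigenvalue $\mu$ of every $J(n\bk)$, apart from $m_0$, satisfies $(\Re\mu-\sigma)T<\Phi(T\Im\mu)$ for all $\sigma\geq0$. By Lemma~\ref{lem:cyc} it produces no zero with $\Re\lambda\geq0$. For $m_0$ the equation is
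\[
\lambda+(1-z)/T+\sigma=0 .
\]
All three terms have nonnegative real part, so $\sigma=0$, $z=1$ and $\lambda=0$. Thus (A1) holds. Finally, $P_\lambda=4r$ and $P_\sigma=2r$.

\subsection{Several delays}
\label{sec:many}

We treat (c) and (d) together, by prescribing the image of the unit disc under $ze^{TK_1(z)}$. Images of the disc have been used to design delayed feedback for cycles of maps~\cite{DKKS14,Sol17}, and conformal mapping is a classical tool in gain-margin problems~\cite{Tan80}.

\medskip\noindent\emph{Step 1: removing the resonances.} Consider the auxiliary function
\[
P^0(h,\sigma,n)=D\bigl(h+\sigma,\;\eps(\sigma+1-e^{-hT}),\;n\bk\bigr).
\]
This is $P$ for the pair $K_1=0$, $K_2=-\eps(1-z)$. In case (c) take $\eps=0$. In case (d) take $\eps>0$ small, and in particular $\eps(1+T)R^2<r$. By~\eqref{eq:D0}, the derivatives at the origin are
\[
P^0_h=2(r-\eps TR^2)>0,\qquad P^0_\sigma=2(r-\eps R^2)>0 .
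\]
We claim that the origin is the only zero of $P^0$ with $\sigma\geq0$ and $e^{-hT}\in(0,1]$.

At such a zero, $h=x+iy$ with $x\geq0$ and $yT\in2\pi\Z$. The number $\kappa=\eps(\sigma+1-e^{-xT})$ is real, and
\[
0\leq\kappa\leq\eps(1+T)(x+\sigma).
\]
Moreover $\mu=x+\sigma+iy$ is an eigenvalue of $J-i\kappa\Sigma$, which has the same Hermitian part as $J$. By~\eqref{eq:range}, both $|n|$ and $x+\sigma$ are bounded independently of $\eps$. Hence $\kappa=O(\eps)$.

If $n=0$, the imaginary part of~\eqref{eq:D0} gives $y=0$. The real part then gives $0\geq2(r-\eps(1+T)R^2)\mu$, so $x=\sigma=0$.

If $n\neq0$, then $\mu=m_n(\kappa)$, defined by replacing $p$ with $p+\kappa$ in~\eqref{eq:m}, because the other eigenvalue has negative real part. In case (c) we have $\kappa=0$, so $e^{m_nT}\in[1,\infty)$. This is excluded, for either sign of $n$, since $m_{-n}=m_n^*$. In case (d), $\kappa=0$ would force $x=\sigma=0$ and $e^{m_nT}=1$, which is also excluded. There remains $\kappa>0$. Using $XY=2sp$, we compute
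\[
\frac{d}{d\kappa}\Im m_n(\kappa)\Big|_{\kappa=0}=\Re\frac{2s+ip}{X+iY}=\frac{2s(X^2+p^2)}{X(X^2+Y^2)}\neq0 .
\]
So there is a $\kappa_0>0$ such that $T\Im m_n(\kappa)\notin2\pi\Z$ for $0<\kappa\leq\kappa_0$ and each of the finitely many $n\neq0$ in question. For small $\eps$ this contradicts $yT\in2\pi\Z$, and the claim follows.

\medskip\noindent\emph{Step 2: a conformal map.} By~\eqref{eq:apriori} and~\eqref{eq:isolated}, the zeros of $P^0$ with $\Re h\geq0$ and $\sigma\geq0$, other than the origin, form a compact set. Its image $\mathcal Z$ under $(h,\sigma,n)\mapsto e^{-hT}$ is compact, and by Step~1 it is disjoint from $[0,1]$.

Let $E$ be the closed region bounded by the ellipse with major axis $[-\delta,1]$ and semiminor axis $\delta$. For small $\delta>0$, it lies in the closed unit disc and does not meet $\mathcal Z$. Let $g$ be the conformal map of the unit disc onto the interior of $E$ with $g(0)=0$ and $g'(0)>0$. The boundary is analytic, so $g$ extends univalently to a larger disc. By symmetry $g$ is real on the real axis, with $g(1)=1$ and $g'(1)>0$. Define
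\begin{equation}\label{eq:K}
K_1(z)=\frac1T\log\frac{g(z)}{z},\qquad K_2(z)=-\eps\,(1-g(z)),
\end{equation}
using the branch of the logarithm that is real on the real axis. Both functions are holomorphic in the larger disc and vanish at $z=1$.

Put $h=\lambda-K_1(z)$. Then $e^{-hT}=g(z)$, and therefore
\[
P(\lambda,\sigma,n\bk)=P^0(h,\sigma,n).
\]
If $\Re\lambda\geq0$, then $e^{-hT}\in E$. A zero with $\sigma\geq0$ must then have $h=\sigma=n=0$. This gives $g(z)=1$, so $z=1$ and $\lambda=h=0$, which is (A1). Condition (A2) holds because $dh/d\lambda=g'(1)>0$ at $\lambda=0$.

\medskip\noindent\emph{Step 3: finitely many delays.} Let $-\gamma_l$ be the coefficient of $z^l$ in $K_1+iK_2$. Then
\[
K_1+iK_2=\sum_{l\geq1}\gamma_l(1-z^l),
\]
and the series converges uniformly on a disc of radius greater than $1$. Truncate it at $l=M$. For large $M$, condition (A2) persists, and~\eqref{eq:apriori} and~\eqref{eq:isolated} hold with constants independent of $M$. Any zero violating (A1) would therefore lie in a fixed compact part of the region in (A1) that excludes the origin. On that set the truncated functions converge uniformly to $P$, which does not vanish there. So the truncated pair is admissible for large $M$.

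Proposition~\ref{prop:red} now completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The Benjamin--Feir unstable regime}

\begin{corollary}\label{cor:BF}
Let $b_1>b_3>0$ and $d\geq1$.
\begin{itemize}
\item[(i)] If $k$ is sufficiently close to $0$ or to $1$, no feedback~\eqref{eq:F} with $M=1$ and $\gamma_1$ real stabilizes the wave.
\item[(ii)] For all but countably many $k\in(0,1)$, the wave can be stabilized with real gains.
\item[(iii)] For $(b_1,b_3)$ outside a set of measure zero, every wave with $k\in(0,1)$ can be stabilized with complex gains.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $k=0$, choose $q_*>0$ at which $J$ has a real eigenvalue $\alpha_*>0$. As $k\to0$ with $n=\lceil q_*/k\rceil$, we have $m_n\to\alpha_*$. Suppose that the condition in Theorem~\ref{thm:main}(b) holds along a sequence of such $k$. Then $T<2/\alpha_n$ is bounded, so $\Phi(\beta_nT)\to0$, and hence $T\to0$. This contradicts $T\geq2\pi/|\omega|$. As $k\to1$ we have $m_1\to1-ib_1$ and $\omega\to-b_1$. The same argument applies, because $\Phi(\beta_1T)=\Phi((\beta_1-\omega)T)$.

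(ii) From $Y=2sp/X$ and $X=\alpha+q^2+r$ we obtain
\begin{equation}\label{eq:beta}
\beta=-\frac{2s}{X}\bigl(R^2+b_1(r+\alpha)\bigr).
\end{equation}
Thus $\beta_n\neq0$ whenever $n\geq1$ and $\alpha_n\geq0$. If $\omega=0$, then $T$ is arbitrary, and the condition in (c) holds for small $T$. Otherwise take $T=2\pi/|\omega|$. The condition can then fail only if $\beta_n=l\omega$ for some integers $n\geq1$ and $l\neq0$. The function $\beta_n-l\omega$ is analytic in $k\in(0,1)$ and tends to $-l/b_3$ as $k\to0$, so its zeros are countable.

(iii) By the proof of (ii) we may assume $\omega\neq0$ and $T=2\pi/|\omega|$. The condition in (d) fails only if $\alpha_n=0$ and $\beta_n=l\omega$ for some $n,l$. Fix $n$ and $l$, and use $(k,R^2,b_1)$ as coordinates. Now $X=n^2k^2+r$ and $s=nk^2$ depend only on $k$. Equation~\eqref{eq:beta} and the formula for $X^2-Y^2$ give
\begin{gather*}
-2s(R^2+b_1r)=lX(R^2-b_1k^2),\\
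p^2(1-4s^2/X^2)-R^4=n^2k^2\bigl((6-n^2)k^2-2\bigr).
\end{gather*}
For fixed $k$, the first equation is not an identity, since it fails when $R^2=b_1k^2>0$. It therefore defines a line through the origin of the $(R^2,b_1)$-plane. The second equates a quadratic form in $(R^2,b_1)$ to a constant, which vanishes for at most one $k$. For every other $k$ there are at most two solutions. The solution set is thus semialgebraic of dimension at most one, and its image in the $(b_1,b_3)$-plane has measure zero. Take the union over $n$ and $l$.
\end{proof}

\subsection{The number of shifts}

For real gains, the last shift in~\eqref{eq:shifts} cannot be replaced by a better choice of the others. In particular, the two shifts of~\cite{PS07} fail on waves that three shifts stabilize.

\begin{theorem}\label{thm:number}
Let $b_1>b_3>0$ and $b_1^2+3>2b_1b_3$, and put $k_0=(1+b_1b_3)^{-1/2}$. If $k\neq k_0$ is sufficiently close to $k_0$, then no feedback~\eqref{eq:F} with real gains and $N\leq d$ stabilizes the wave, whatever $M$ and $T$ may be. All but countably many of these wavenumbers can be stabilized with real gains and $N=d+1$.
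\end{theorem}

\begin{proof}
The last statement follows from Corollary~\ref{cor:BF}(ii) and Theorem~\ref{thm:main}.

At $k=k_0$ we have $\omega=0$, and $p=0$ at $\bq=\bk$. Hence $\alpha_1=\sqrt{r^2+R^4+4k^4}-1$, which is positive exactly when $b_1^2+3>2b_1b_3$. Since $X$ is even in $p$,
\[
\beta=-2b_1s+p\,\Theta(s)+O(p^3),\qquad \Theta(s)=\frac{2s}{\sqrt{r^2+R^4+4s^2}} .
\]
The quadratic part of $\beta(\bk+\vec w)$ in $\vec w$ is therefore
\[
b_1\Theta(k^2)|\vec w|^2+2b_1\Theta'(k^2)(\bk\cdot\vec w)^2,
\]
which is positive definite. By continuity there are positive constants $a,c,C$ and $\delta<k_0/2$ such that, for $k$ near $k_0$ and $|\vec w|\leq\delta$,
\begin{gather*}
\alpha(\bk+\vec w)>2a,\qquad|\beta(\bk+\vec w)-\beta(\bk)|\leq C|\vec w|,\\
\beta(\bk+\vec w)+\beta(\bk-\vec w)-2\beta(\bk)\geq2c|\vec w|^2 .
\end{gather*}

Suppose that such a wave, with $\omega\neq0$, is stabilized by real gains and $N\leq d$. We may assume $N\geq1$, by adding a term with zero gain. Choose a unit vector $\vec v$ orthogonal to $\Dex{2},\dots,\Dex{N}$. Along the line $\bq=\bk+\tau\vec v$,
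\[
S_1=f(\tau):=\rho_1(1-e^{i\tau\vec v\cdot\Dex{1}}).
\]
Let $\tau_*\leq\delta$ be maximal such that $\Re f\leq2a$ on $[-\tau_*,\tau_*]$. On this interval $\Re(m-f)>0$, so Lemma~\ref{lem:res} shows that $\Im(m-f)$ avoids $\omega\Z$. By continuity,
\[
|\beta(\bk+\tau\vec v)-\beta(\bk)-\Im f(\tau)|\leq|\omega|\qquad(|\tau|\leq\tau_*).
\]
Since $\Im f$ is odd, adding the inequalities at $\pm\tau_*$ gives $c\tau_*^2\leq|\omega|$. It follows that
\[
|\Im f(\tau)|\leq|\omega|+C\sqrt{|\omega|/c}\qquad(|\tau|\leq\tau_*).
\]
For small $|\omega|$ we also have $\tau_*<\delta$, so $\Re f(\tau_*)=2a$ and $\rho_1\geq a$. At some point of $[0,\tau_*]$ we then have $\Re f=a$, and there
\[
(\Im f)^2=a(2\rho_1-a)\geq a^2 .
\]
The two bounds on $\Im f$ are incompatible once $|\omega|$ is below a threshold that depends only on $a,c,C,\delta$.
\end{proof}

\subsection{Nonlinear stability}
\label{sec:nonlin}

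The spectrum reaches the imaginary axis, so nonlinear stability needs a separate argument. As in the theory without feedback~\cite{CEE92,Kap94}, the key is that the nonlinear terms do not involve the undifferentiated phase. Hats now denote spatial Fourier transforms.

\begin{theorem}\label{thm:nonlin}
If (S1) and (S2) hold, there are $\eta_0,C>0$ with the following property. Suppose that $A=\ATW e^{u}$ for $-MT\leq t\leq0$, where $\hat u$ is continuous and $|\hat u(\bq,t)|\leq\eta(1+q)^{-d-2}$ with $\eta\leq\eta_0$. Then the solution of~\eqref{eq:CGLE}--\eqref{eq:F} exists for all $t\geq0$, and
\[
\sup_{\bx}|A-\ATW|\leq C\eta(1+t)^{-d/2},\qquad\sup_{\bx}|F|\leq C\eta(1+t)^{-(d+1)/2}.
\]
\end{theorem}

\begin{proof}
The equation for $u$ is
\begin{align*}
\partial_tu={}&(1+ib_1)(\nabla^2u+2i\bk\cdot\nabla u+\nabla u\cdot\nabla u)-(r-iR^2)(e^{u+u^*}-1)\\
&+\sum_l\gamma_l\bigl(1-e^{u(\bx,t-lT)-u}\bigr)+\sum_j\rho_j\bigl(e^{u(\bx+\Dex{j},t)-u}-1\bigr).
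\end{align*}
Let $V$ be the vector formed from $\nabla u$, all the exponents in this equation, and their conjugates. Then $U=(\hat u,\widehat{u^*})^{\mathsf T}$ solves~\eqref{eq:dde} with an added term $\widehat{\mathcal N(V)}$, where $\mathcal N$ is entire and $O(|V|^2)$.

Let $G(\bq,t)$ be the fundamental matrix of~\eqref{eq:dde}, with $G(0)=I$ and $G=0$ for $t<0$. Let $H$ consist of the blocks
\[
iq_jG,\qquad(1,1)G,\qquad G(t-lT)-G(t),\qquad(e^{i\bq\cdot\Dex{j}}-1)G .
\]
Variation of constants gives
\begin{align}
U(t)&=G(t)U(0)+\int_0^tG(t-\tau)\mathcal F(\tau)\,d\tau,\label{eq:U}\\
\hat V(t)&=H(t)U(0)+f_1(t)+\int_0^tH(t-\tau)\mathcal F(\tau)\,d\tau,\label{eq:V}
\end{align}
where $\mathcal F=f_0+\widehat{\mathcal N(V)}$. The terms $f_0,f_1$ come from the initial history. They vanish for $t>MT$ and are bounded by $C\eta(1+q)^{-d-2}$. We use the weight
\[
W_t(\bq)=(1+q\sqrt{1+t})^{-d-1}.
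\]

\emph{Large wavenumbers.} By~\eqref{eq:range}, there is a $Q\geq1$ such that for $q\geq Q$ the propagator of the undelayed part of~\eqref{eq:dde} has norm at most $e^{-(1+q^2/2)t}$. Thus $y=e^t|G|$ satisfies
\[
y(t)\leq e^{-q^2t/2}+C\sum_l\int_0^te^{-q^2(t-\tau)/2}y(\tau-lT)\,d\tau .
\]
After increasing $Q$, the last term can be absorbed in both the $L^\infty$ and $L^1$ norms on any interval $[0,t]$. Since the blocks of $H$ cost at most a factor $Cq$,
\begin{equation}\label{eq:high}
|G|+|H|\leq Cqe^{-t},\qquad\int_0^\infty e^t(|G|+|H|)\,dt\leq C\qquad(q\geq Q).
\end{equation}

\emph{Bounded wavenumbers.} The Laplace transform of $G$ is the inverse of the characteristic matrix. Uniformly for $q\leq Q$, it equals $(\lambda+2)^{-1}I+O(|\lambda|^{-2})$ as $|\lambda|\to\infty$ in $\Re\lambda\geq-1$. By (S1), (S2) and compactness, the inversion contour can be moved into the left half-plane. This gives, for some $\theta>0$,
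\[
G=e^{\lambda_0(\bq)t}\Pi(\bq)+O(e^{-\theta t})
\]
for small $q$, with a smooth residue $\Pi$, and $G=O(e^{-\theta t})$ for the remaining $q\leq Q$. From $J(\vec0)\Pi(\vec0)=0$ we get $(1,1)\Pi=O(q)$. Also $\lambda_0=O(q)$. Every block of $H$ is therefore $O(qe^{-\theta q^2t}+e^{-\theta t})$, and
\begin{equation}\label{eq:low}
|G|\leq CW_t,\qquad|H|\leq C(1+t)^{-1/2}W_t\qquad(q\leq Q).
\end{equation}

\emph{The integrals.} Suppose that $|\mathcal F(\tau)|\leq(1+\tau)^{-3/2}W_\tau$. Then the integral in~\eqref{eq:U} is at most $CW_t$, and that in~\eqref{eq:V} is at most $C(1+t)^{-1/2}W_t$. For $q\leq Q$, split the integral at $t/2$. On the first half use~\eqref{eq:low} and the integrability of $(1+\tau)^{-3/2}$. On the second use the boundedness of $G,H$ and $|\mathcal F|\leq C(1+t)^{-3/2}W_t$. For $q\geq Q$, use~\eqref{eq:high} and
\[
(1+\tau)^{-3/2}W_\tau\leq Ce^{t-\tau}(1+t)^{-3/2}W_t .
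\]

\emph{The fixed point.} Put $\|V\|=\sup_{\bq,t}(1+t)^{1/2}|\hat V|/W_t$. In the convolution $W_t*W_t$, one of the two arguments has length at least $q/2$. Since $\int W_t\,d\bq=C(1+t)^{-d/2}$, it follows that
\[
W_t*W_t\leq C(1+t)^{-d/2}W_t .
\]
Summing the power series of $\mathcal N$, we obtain for small $\|V\|$
\[
|\widehat{\mathcal N(V)}|\leq C\|V\|^2(1+t)^{-1-d/2}W_t,
\]
together with the corresponding Lipschitz estimate. Because $1+d/2\geq3/2$, the right side of~\eqref{eq:V} has norm at most $C\eta+C\|V\|^2$, and it is a contraction on a ball of radius $2C\eta$ when $\eta$ is small.

The fixed point defines a global solution through~\eqref{eq:U}, with $|U|\leq C\eta W_t$. Integration over $\bq$ gives $|u|\leq C\eta(1+t)^{-d/2}$ and $|V|\leq C\eta(1+t)^{-(d+1)/2}$. The theorem follows, since $|F|\leq C|V|$.
\end{proof}

\subsection{Reaction--diffusion systems}

With real gains, the proof of Theorem~\ref{thm:main} does not depend on the form of the wave. Consider
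\[
\partial_tu=B\nabla^2u+f(u)+F,\qquad\bx\in\R^d,
\]
where $u$ is a real vector, $B$ is symmetric positive definite, $f$ is smooth, and $F$ is~\eqref{eq:F} applied to $u$ with real scalar gains. Let $u_*(\xi)$, $\xi=kx_1+\omega t$, be a nonconstant $2\pi$-periodic wave train with $k>0$. On $2\pi$-periodic functions define
\[
\mathcal L(\bq)=B(k\vec e_1\partial_\xi+i\bq)^2-\omega\partial_\xi+f'(u_*),\qquad|q_1|\leq k/2 .
\]
The linearized controlled equation has a solution $e^{\lambda t+i\bq\cdot\bx}v(\xi)$ exactly when
\begin{equation}\label{eq:bloch}
\lambda-K_1(z)+S_1(\bq)\in\operatorname{spec}\mathcal L(\bq).
\end{equation}
Assume that the eigenvalue $0$ of $\mathcal L(\vec0)$ is algebraically simple, and let $\mu_0(\bq)$ be its continuation. We define stability by (S1), with~\eqref{eq:bloch} in place of $\chi=0$, and by (S2), with $\lambda-K_1+S_1-\mu_0$ in place of $\chi$.

\begin{theorem}\label{thm:RD}
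Parts (a)--(c) of Theorem~\ref{thm:main} hold for this wave train, again with $N=d+1$, when $m_n$ runs over the nonzero eigenvalues of $\mathcal L(\vec0)$.
\end{theorem}

\begin{proof}
Necessity follows as before, now at $\bq=\vec0$. The root obtained is nonzero because $m_n\neq0$.

For sufficiency, take $\eps=0$ and replace the equation $P=0$ by $\lambda-K_1+\sigma\in\operatorname{spec}\mathcal L(\bq)$. The compactness arguments used three properties of its solution set.

First, the set is closed, because $\mathcal L(\bq)$ is an analytic family with fixed domain and compact resolvent.

Second, near the origin it is the zero set of $\lambda-K_1+\sigma-\mu_0(\bq)$. Here $\nabla\mu_0(\vec0)$ is imaginary, because $\mu_0(-\bq)=\mu_0(\bq)^*$.

Third, its part with $\Re\lambda\geq0$ and $\sigma\in\mathcal S$ is bounded in terms of $\max_{|z|\le1}|K_1|$. Indeed, for an eigenvalue $\mu$ with $L^2$-normalized eigenfunction $v$, Parseval's identity and $|q_1|\leq k/2$ give
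\[
\Re\mu\leq C-c(\|v'\|^2+q^2),\qquad|\Im\mu|\leq C+|\omega|\,\|v'\| .
\]

The proof of Proposition~\ref{prop:red} therefore applies, with $\bq=\vec0$ as the only harmonic. So do Section~\ref{sec:one} and Steps 2 and 3 of Section~\ref{sec:many}. Step 1 is immediate: if $h+\sigma$ is an eigenvalue and $e^{-hT}\in(0,1]$, then $e^{(h+\sigma)T}\in[1,\infty)$, so the hypothesis in (c) forces $h=\sigma=0$.
\end{proof}

\section{Examples}
\label{sec:ex}

All four cases of Theorem~\ref{thm:main} occur for the coefficients $b_1=2.5$, $b_3=2$ used in~\cite{PS07}. Take $T=2\pi/|\omega|$. By~\eqref{eq:finite}, only $n=1$ matters when $k^2>1/33$. At $\bq=\bk$ we have $\alpha_1=X-1$ and $p=-\omega$, so $-\alpha_1$ has the sign of
\begin{align*}
(1-X^2)(1+Y^2)&=(1-4k^4)(1+\omega^2)-(1+b_3^2)R^4\\
&=k^2\bigl(-\tfrac12+\tfrac{11}4k^2+12k^4-36k^6\bigr).
\end{align*}
This is positive at $k=1/2$, so that wave can be stabilized without any delay. It is negative for $0<k\leq0.3$, where delays are needed. Substitution in~\eqref{eq:m} gives the following rounded values.
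\[
\begin{array}{c|ccc}
k&\alpha_1T&\beta_1T+4\pi&\Phi(\beta_1T)\\ \hline
0.287&0.216&\phantom{-}1.308&0.222\\
0.300&0.222&-0.849&0.091
\end{array}
\]

The wave with $k=0.287$ remained unstable under the feedback tested in~\cite{PS07}. By part (b), it is stabilized in the plane by the same temporal term together with three shifts. At $k=0.3$, a single real gain at the delay $T$ fails for every choice of spatial feedback, but by part (c) several delays succeed. At some wavenumber between these two, $\beta_1T=-4\pi$ and $\alpha_1>0$. There every feedback~\eqref{eq:F} with real gains fails, while part (d) provides one with complex gains.

\section{Discussion}
\label{sec:disc}

We have shown that the stabilization of a traveling wave by shifts and delays is decided by the perturbations that share its spatial period. The conditions are the same in every dimension. Each additional dimension costs one shift, and the shifts should sum to zero so that strong spatial feedback damps a mode before it alters its frequency. The results also address two questions raised in~\cite{PS07}. Complex gains are strictly more powerful than real ones, since they remove every obstruction except a multiplier equal to $1$. The real-gain method carries over to reaction--diffusion wave trains, for which we have proved spectral stability.

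Our bounds on the gain $\rho$ and the number of delays $M$ come from compactness and are not explicit. We expect both to be large for waves close to a resonance. We have not classified the waves that a single delay with a complex gain can stabilize, and Theorem~\ref{thm:number} does not rule out fewer shifts with complex gains. The necessary conditions apply to feedback of the form~\eqref{eq:F}; a shift combined with a phase rotation, as in~\cite{SWD22}, can act on the harmonics and lies outside this class. Finally, Theorem~\ref{thm:nonlin} is local, and it remains open whether the feedback can recover the wave from a turbulent state.

\end{document}
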